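\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aff}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title{The Elekes--R\'onyai problem, number fields, and Lang's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elekes conjectured that a polynomial in two variables that is neither additive nor multiplicative takes at least $n^{2-o(1)}$ values on every $n\times n$ Cartesian product. This was recently disproved over the real numbers. Assuming Lang's Conjecture, we prove it over every number field, and in particular for sets of integers. The main step is an unconditional proof that certain varieties built from the level curves of the polynomial are of general type.
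\end{abstract}

\maketitle

\section{Introduction}

A polynomial $f(x,y)$ is \emph{special} if it can be written as $h(p(x)+q(y))$ or $h(p(x)q(y))$, where $h,p,q$ are complex polynomials in one variable. Elekes and R\'onyai \cite{ER} proved that for any other real polynomial, and sets $A,B\subset\R$ of size $n$, the size of
\[
f(A,B)=\{f(a,b) : a\in A,\ b\in B\}
\]
grows faster than linearly in $n$. Elekes conjectured a positive answer to the following (see \cite{Ele} and \cite[Section 4.1]{Mat}).

\begin{question}\label{q}
If $f$ is not special and $\varepsilon>0$, is $|f(A,B)|\gg_{f,\varepsilon} n^{2-\varepsilon}$?
\end{question}

Raz, Sharir and Solymosi \cite{RSS} obtained the exponent $4/3$, and Solymosi and Zahl \cite{SZ} raised it to $3/2$. Pohoata \cite{Poh} then showed that over $\R$ the answer is `no', already for $f=x+y+(x-y)^2$. His sets lie in number fields whose degree tends to infinity. This leaves Question \ref{q} open for sets of integers, and more generally for subsets of a fixed number field.

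Over $\Q$ the problem has been studied using the uniform bound for rational points on curves of genus at least two, which Caporaso, Harris and Mazur \cite{CHM} deduced from Lang's Conjecture (Conjecture \ref{conj:lang} below). Solymosi \cite{Sol} applied this bound to the question of which polynomials expand at all. Makhul, Roche-Newton, Stevens and Warren \cite{MRSW} used it to improve the exponents for a particular family of polynomials. The bound answers Question \ref{q} immediately if the level curves of $f$ have genus at least two. For the polynomials of most interest, such as $x^2+xy+y^2$, $x(x+y)$ and Pohoata's example, the level curves are rational. Our main result covers all non-special polynomials.

\begin{theorem}\label{thm:main}
Assume Lang's Conjecture. Let $K$ be a number field, let $f\in K[x,y]$ be a polynomial that is not special, and let $\varepsilon>0$. There is a constant $\delta>0$ such that
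\[
|f(A,B)|\ge \delta\,(|A||B|)^{1-\varepsilon}
\]
for all finite sets $A,B\subset K$ with more than $\deg f$ elements each.
\end{theorem}

No assumption is made on the heights of the elements of $A$ and $B$. The examples in \cite{Poh} show that $\delta$ must depend on $K$, and that $\varepsilon$ cannot be removed even when $K=\Q$.

One source of Question \ref{q} is Purdy's problem on distances between points on two lines. For it we obtain the following.

\begin{corollary}\label{cor:lines}
Assume Lang's Conjecture. Fix a number field $K\subset\R$, a number $\varepsilon>0$, and two lines in $\R^2$ that are neither parallel nor perpendicular. If $n$ points with coordinates in $K$ are chosen on each line, then there are $\gg n^{2-\varepsilon}$ distinct distances from a point on the first line to a point on the second.
\end{corollary}

A proof of Lang's Conjecture was announced by Alp\"oge in December 2026; see \cite[Section 1.4]{Tur}. We do not rely on the announcement and keep the conjecture as a hypothesis. It enters only through Proposition \ref{prop:uniform}.

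\subsection{Method of proof}
If $f(A,B)$ is small, then a typical pair in $A\times B$ can be replaced in many ways by another pair with the same value of $f$. We start with $t$ elements of $A$ and $t$ elements of $B$ and make such a replacement once for each of the $t^2$ pairs of positions, much as in Kac's collision model \cite{Kac}. This produces many rational points on a fixed variety, and many of them agree in $6t$ prescribed coordinates. We show that fixing these coordinates cuts out a variety of general type (Proposition \ref{prop:grid}). Uniformity, in the higher-dimensional form due to Abramovich and Voloch \cite{AV, Abr}, then gives a contradiction.

The singularities of these varieties depend on $f$, and we do not resolve them. We write down one pluricanonical form and estimate its order along every divisorial valuation. Proposition \ref{prop:criterion} turns these estimates into bigness.

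\section{Background}

\begin{definition}
A variety over a field of characteristic zero is \emph{of general type} if each of its geometric components has a smooth projective model with big canonical divisor. Points count as being of general type.
\end{definition}

We will use the standard fact that if a family of subvarieties sweeps out a variety of general type, then its general member is of general type.

\begin{conjecture}[Lang's Conjecture]\label{conj:lang}
On a positive-dimensional variety of general type over a number field, the rational points lie in a proper closed subset.
\end{conjecture}

Uniform bounds follow from this conjecture by way of Abramovich's fibered power theorem.

\begin{theorem}[{\cite[Theorem 0.1]{Abr}}]\label{thm:abr}
Let $X\to Y$ be a smooth projective family of positive-dimensional complex varieties of general type, with $Y$ irreducible. For some $n$, the fibered power $X^n_Y$ admits a dominant rational map to a positive-dimensional variety of general type.
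\end{theorem}

We need the following consequence. The argument is that of \cite{CHM, AV}, and we include it to have this exact statement.

\begin{proposition}\label{prop:uniform}
Assume Lang's Conjecture. Let $\rho:X\to Y$ be a dominant morphism of irreducible varieties over a number field $K$ whose generic fiber is of general type. Then there is a dense open subset $U\subseteq X$ such that the fibers of $U(K)\to Y(K)$ have bounded size.
\end{proposition}

\begin{proof}
We use induction on $d=\dim X-\dim Y$, the case $d=0$ being clear. We may assume that $X$ is geometrically irreducible, since otherwise $X(K)$ is not dense. We may also replace $Y$ by a model of the algebraic closure of $K(Y)$ in $K(X)$. After shrinking $X$ and $Y$, the map $\rho$ is then smooth with geometrically irreducible fibers.

Apply Theorem \ref{thm:abr} to a projective model of $\rho$. By specialization, the resulting map may be taken to be defined over a number field. Hence $X_Y^n(K)$ lies in a proper closed subset $V_n$. For $r=n,\dots,1$, let $V_{r-1}\subset X_Y^{r-1}$ be the proper closed set of points whose whole fiber in $X_Y^r$ lies in $V_r$. Let $T_r$ be the part of $V_r$ that does not lie over $V_{r-1}$. The fibers of $T_r\to X_Y^{r-1}$ have dimension less than $d$. Shrink $Y$ so that $V_0=\emptyset$.

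Given $y\in Y(K)$, take the least $r$ with $X_y(K)^r\subseteq V_r$, and choose $u\in X_y(K)^{r-1}\setminus V_{r-1}$. Then $\{u\}\times X_y(K)\subseteq T_r$. It therefore suffices to find, for each closed $T\subseteq T_r$, a dense open $U\subseteq X$ such that each fiber of $T\to X_Y^{r-1}$ has boundedly many $K$-points with last coordinate in $U$.

We argue by Noetherian induction and may take $T$ irreducible. If the last projection $T\to X$ is not dominant, we choose $U$ disjoint from its image. If it is dominant, then the fibers of $T$ over its image in $X_Y^{r-1}$ sweep out the general fibers of $\rho$, so the generic one is of general type. Induction on $d$ gives the bound on a dense open subset of $T$, and Noetherian induction gives it on the complement.
\end{proof}

We also recall some facts about polynomials. Every nonconstant polynomial in $\overline\Q[x,y]$ has the form $h(f)$ with $f$ \emph{noncomposite}, meaning that $f$ has no such expression with $\deg h\ge2$. If $f$ is noncomposite, then $\C(f)$ is algebraically closed in $\C(x,y)$, and all but finitely many fibers of $f$ are smooth and irreducible. We write $\Gamma$ for the smooth projective curve over $\C(f)$ with function field $\C(x,y)$. We call $f$ a \emph{coordinate} if $\C[x,y]=\C[f,z]$ for some $z$.

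\begin{theorem}[see \cite{NN}]\label{thm:nn}
If $\Gamma$ has genus zero and every fiber of $f$ is irreducible, then $f$ is a coordinate.
\end{theorem}

\section{Expansion over number fields}\label{sec:expansion}

In this section we deduce Theorem \ref{thm:main} from a geometric statement, Proposition \ref{prop:grid}, whose proof occupies the rest of the paper.

Let $f$ be noncomposite, let $\Sigma$ be the finite set of values over which its fiber is singular or reducible, and let $t\ge5$. Take variables $a_{ij}$ for $1\le i\le t$, $0\le j\le t$, and $b_{ij}$ for $0\le i\le t$, $1\le j\le t$. The \emph{grid variety} $X_t$ is defined by
\[
f(a_{i,j-1},b_{i-1,j})=f(a_{ij},b_{ij})\notin\Sigma\qquad(1\le i,j\le t).
\]
We say that the \emph{cell} $(i,j)$ lies in row $i$ and has \emph{input} $(a_{i,j-1},b_{i-1,j})$, \emph{output} $(a_{ij},b_{ij})$ and \emph{value} $c_{ij}=f(a_{ij},b_{ij})$. The cells are ordered lexicographically.

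A point of $X_t$ is obtained from a list of $2t$ numbers $a_{i0},b_{0j}$ by visiting the cells in order and replacing each input in the list by the corresponding output. Thus $X_t$ is a tower of smooth families of irreducible curves over an open subset of $\Aff^{2t}$, with closed subsets removed at each stage. In particular it is geometrically irreducible. At every stage, the $2t$ entries of the list are algebraically independent functions on $X_t$. Let
\[
\rho:X_t\to\Aff^{6t}
\]
record the coordinates $b_{0j}$, $b_{tj}$, $a_{i0}$, $a_{i1}$, $a_{i,t-1}$ and $a_{it}$. We regard $\rho$ as a map to the closure of its image.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Composing with a polynomial $h$ divides the number of values by at most $\deg h$. After enlarging $K$, we may therefore assume that $f$ is noncomposite. At most $\deg f$ numbers $b$ make $f(x,b)$ constant, and likewise for $f(a,y)$, so $|f(A,B)|\ge\max(|A|,|B|)/\deg f$. Hence we may assume that $n=\min(|A|,|B|)$ is large. Put $N=|A||B|$.

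If $\Gamma$ has genus at least two, apply Proposition \ref{prop:uniform} to $f:\Aff^2\to\Aff^1$. All but $O(|A|+|B|)$ points of $A\times B$ lie in $U$, and so $|f(A,B)|\gg N$.

Suppose that $\Gamma$ has genus at most one, and fix $t>\max(4,8/\varepsilon)$. By Proposition \ref{prop:grid}, after possibly exchanging the variables, the generic fiber of $\rho$ is of general type. Let $U\subseteq X_t$ be given by Proposition \ref{prop:uniform}. We assume that $|f(A,B)|\le N^{1-\varepsilon}$ and derive a contradiction for large $n$.

Choose the $a_{i0}\in A$ and $b_{0j}\in B$ uniformly and independently. At each cell in turn, choose the output uniformly among the pairs in $A\times B$ at which $f$ has the same value as at the input. Each step preserves the uniform distribution on $A^t\times B^t$, so the input of every cell is uniform in $A\times B$. Put $M=N^{\varepsilon/2}$. The probability that a given cell has fewer than $M$ possible outputs is at most $M|f(A,B)|/N\le N^{-\varepsilon/2}$. The probability that its value lies in $\Sigma$ is $O(1/n)$.

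A proper closed subset of one stage of the tower meets each curve in boundedly many points, except over a proper closed subset of the previous stage. By induction on the stages, our random point therefore lies in $U(K)$ with probability tending to $1$ as $n\to\infty$.

So, with probability at least $1/2$, the point lies in $U(K)$ and every cell had at least $M$ possible outputs. Each such point occurs with probability at most $M^{-t^2}$, so there are at least $\frac12M^{t^2}$ of them. On these points $\rho$ takes at most $|A|^{4t}|B|^{2t}\le N^{4t}$ values, each boundedly often. Thus $N^{\varepsilon t^2/2}\ll N^{4t}$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lines}]
We may assume $n\ge3$, so that both lines are defined over $K$. Parametrize them over $K$ starting from their common point. The squared distance is then $\alpha x^2+\beta xy+\gamma y^2$, with $\alpha\beta\gamma\ne0$ and $\beta^2\neq4\alpha\gamma$. The quadratic part of a special polynomial of degree two is diagonal, a square, or a multiple of $xy$. Hence Theorem \ref{thm:main} applies.
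\end{proof}

\section{A valuative criterion for general type}

Let $E$ be a finitely generated extension of $\C$ of transcendence degree $n$. A discrete valuation $v:E^\times\twoheadrightarrow\Z$, trivial on $\C$, is \emph{divisorial} if its residue field has transcendence degree $n-1$. We call $z\in E$ \emph{integral}, a \emph{unit}, or \emph{small} if $v(z)\ge0$, $v(z)=0$, or $v(z)>0$, respectively.

\begin{definition}
A $\C$-derivation $D$ of $E$ is \emph{logarithmic} if $v(Dz)\ge v(z)$ for all $z\in E$.
\end{definition}

Let $\pi$ be a uniformizer, and let $z_2,\dots,z_n$ be units with algebraically independent residues. The logarithmic derivations form a free module $T_v$ over the valuation ring, with basis $\pi\partial_\pi,\partial_{z_2},\dots,\partial_{z_n}$. As the residue characteristic is zero, they remain logarithmic in finite extensions. For a nonzero pluricanonical form $\Omega\in(\Omega^n_{E/\C})^{\otimes m}$, put
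\[
\lambda_v(\Omega)=\tfrac1m\,v\bigl(\Omega(D_1\wedge\dots\wedge D_n)\bigr),
\]
where $D_1,\dots,D_n$ is any basis of $T_v$. This is a log discrepancy in the usual sense (see \cite[Section 2.3]{KM}). The next proposition shows that one form is enough to detect general type.

\begin{proposition}\label{prop:criterion}
Let $\C\subseteq F_0\subseteq F_1\subseteq\dots\subseteq F_L=E$ be fields, with each $F_s/F_{s-1}$ of transcendence degree at most one. Suppose that a nonzero pluricanonical form $\Omega$ satisfies the following.
\begin{enumerate}
\item We have $\lambda_v(\Omega)\ge1$ for every divisorial $v$ that is trivial on $F_0$.
\item If $F_s/F_{s-1}$ is transcendental, then it has a place $P$ such that $\lambda_v(\Omega)>1$ for every divisorial $v$ lying over $P$.
\end{enumerate}
Then $E$ is the function field of a variety of general type over $F_0$.
\end{proposition}

\begin{proof}
We may replace each $F_s$ by its algebraic closure in $E$. We show by descending induction that $E$ is of general type over each $F_s$. Suppose this holds for $F_s$, and that $F_s\ne F_{s-1}$. Choose a smooth projective model $W$ of $E$ over $F_{s-1}$, with a morphism $h$ to the smooth projective curve with function field $F_s$.

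Let $u_1,\dots,u_r$ be a transcendence basis of $F_{s-1}$ over $\C$. Dividing $\Omega$ by $(du_1\wedge\dots\wedge du_r)^m$ gives a rational section of $mK_W$. A prime divisor of $W$ defines a divisorial valuation $v$ that is trivial on $F_{s-1}$, so the $u_i$ may be taken among $z_2,\dots,z_n$. The section therefore has order $m(\lambda_v(\Omega)-1)$ along this divisor.

By (1) the section is regular, and by (2) it vanishes on every component of $h^*P$. Hence $K_W-\alpha h^*P$ is $\Q$-linearly equivalent to an effective divisor for some rational $\alpha>0$. The generic fiber of $h$ is of general type, so $K_W+\beta h^*P$ is big for large $\beta$. Since $K_W$ is a positive combination of these two classes, it is big.
\end{proof}

Our forms will be products of forms on curves, and they can be estimated one factor at a time.

\begin{lemma}\label{lem:tower}
Let $E_0\subset E_1\subset\dots\subset E_L=E$, where $E_0=\C(u_1,\dots,u_r)$ has transcendence degree $r$ and each step has transcendence degree one. Let $\eta_s\in(\Omega^1_{E_s/E_{s-1}})^{\otimes m}$ be nonzero, and put
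\[
\Omega=(du_1\wedge\dots\wedge du_r)^m\otimes\eta_1\otimes\dots\otimes\eta_L.
\]
If $v$ is divisorial and trivial on $E_0$, then
\[
\lambda_v(\Omega)\ge\sum_{s=1}^L\min\Bigl\{\tfrac1m\,v(\eta_s(D)) : D\in T_v,\ D(E_{s-1})=0\Bigr\}.
\]
\end{lemma}

\begin{proof}
The elements of $T_v$ that kill $E_s$ form a saturated submodule of rank $L-s$. So $T_v$ has a basis $D'_1,\dots,D'_r,D_1,\dots,D_L$ in which $D_s$ kills $E_{s-1}$. On this basis $\Omega$ takes the value $\det(D_i'u_j)^m\prod_s\eta_s(D_s)$, and the determinant is integral.
\end{proof}

\section{Grid varieties with fibers of general type}

We now prove the statement used in Section \ref{sec:expansion}. Throughout, we work over $\C$, the polynomial $f$ is noncomposite and not special, and $\Gamma$ has genus at most one.

\begin{proposition}\label{prop:grid}
After possibly exchanging $x$ and $y$, the generic fiber of $\rho$ is of general type for every $t\ge5$.
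\end{proposition}

A polynomial is \emph{monic in $y$} if its leading coefficient in $y$ is a nonzero constant. This property passes to factors. A line $x=\sigma$ or $y=\tau$ is \emph{flat} if $f$ is constant on it. A \emph{puncture} is a point of $\Gamma$, possibly over an extension field, at which $x$ or $y$ has a pole. The finite values of $x$ at punctures are exactly the roots of the leading coefficient of $f$ in $y$, and the same holds with the variables exchanged. In particular, at a puncture both $x$ and $y$ take values in $\PP^1(\C)$.

By Theorem \ref{thm:nn}, there are three cases.
\begin{itemize}
\item[I.] $\Gamma$ has genus one.
\item[II.] $\Gamma$ has genus zero and $f$ has a reducible fiber.
\item[III.] $f$ is a coordinate.
\end{itemize}

\subsection{Differentials on the generic fiber}

\begin{lemma}\label{lem:I}
In Case I there is a regular, nowhere vanishing $m$-fold differential $\eta$ on $\Gamma$ which, over a finite extension of $\C(f)$, is a product of $m$ differentials of the form $\dlog g$. After possibly exchanging $x$ and $y$, we have $(dy)^m/\eta\notin\C(y)$.
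\end{lemma}

\begin{proof}
Over a finite Galois extension of $\C(f)$, write $\Gamma$ as $w^2=\prod_{i=1}^4(u-e_i)$. Then
\[
\prod_{i<j}\Bigl(\dlog\frac{u-e_i}{u-e_j}\Bigr)^2=\prod_{i<j}(e_i-e_j)^2\cdot\Bigl(\frac{du}{w}\Bigr)^{12}.
\]
Let $\eta$ be the product of the Galois conjugates of this differential.

Suppose that $(dx)^m/\eta=\varphi_1(x)$ and $(dy)^m/\eta=\varphi_2(y)$. Then $\varphi_2(y)/\varphi_1(x)=(-f_x/f_y)^m$. Setting $y$ equal to a general constant shows that $1/\varphi_1=R^m$ for some $R\in\C(x)$, so $\eta=(R\,dx)^m$. But $R\,dx$ has a pole on $\PP^1$, and hence on $\Gamma$. This is a contradiction.
\end{proof}

Given a line $y=\tau$ and a number $\theta\ge0$, give $y-\tau$ weight $1$ and $x$ weight $-\theta$. Let $w_\theta(g)$ be the least weight of a term of $g$, written as a polynomial in $x$ and $y-\tau$.

\begin{lemma}\label{lem:II}
In Case II, after possibly exchanging $x$ and $y$, some $f-c_0$ has an irreducible factor $G$ that involves both variables and has the following properties.
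\begin{enumerate}
\item The differential $\eta=\dlog G$ on $\Gamma$ is nonzero, and $dy/\eta\notin\C(y)$.
\item Suppose that $f(x,\tau)=c$ is constant. If $w_\theta(f-c)\ge0$, then $w_\theta(G)=0$. If $w_\theta(f-c)>0$, then $w_\theta(G-\gamma)>0$ for some $\gamma\in\C^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there are no flat lines, let $G$ define a component of any reducible fiber. That fiber has another component, because $f$ is noncomposite. If there are flat lines, we may assume that one of them is vertical, and we let $c_0$ be the value of $f$ on it. Since $f$ is not special, $f-c_0$ has an irreducible factor $G$ involving both variables.

Condition (2) is vacuous unless there are flat lines in both directions. In that case they all lie in the fiber over $c_0$, since vertical and horizontal lines meet. Say that $G$ \emph{touches} the flat line $y=\tau$ if, for some $\theta\ge0$ with $w_\theta(f-c_0)>0$, the part of $G$ of least weight is not a constant. The least such $\theta$ is rational. Either $\theta=0$ and the curve $G=0$ meets the line, or the part of least weight is a nonzero constant plus further terms. Define touching for vertical lines symmetrically.

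Suppose that $G$ touches both $y=\tau$ and $x=\sigma$, with least parameters $\theta$ and $\theta'$. Using the coordinates $x-\sigma$ and $y-\tau$, form a smooth toric surface containing $\Aff^2$ whose fan runs from the ray $(-\theta,1)$ through $(0,1)$ and $(1,0)$ to $(1,-\theta')$. The function $f-c_0$ is regular on this surface and vanishes on all its toric divisors. These divisors form a chain, and the closure of the curve $G=0$ meets both ends of the chain. So the fiber over $c_0$ contains a cycle or a triple point. However, the surface is open in a smooth projective surface on which $f$ is a morphism with general fiber $\PP^1$, and every fiber of such a morphism is supported on a tree with simple normal crossings.

After possibly exchanging the variables, $G$ therefore touches no flat horizontal line. This gives the second assertion of (2), and the first follows by continuity in $\theta$.

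In every case the fiber over $c_0$ has a component other than $G=0$ that is not a horizontal line. Suppose that $\eta=\beta(y)\,dy$, with $\beta$ possibly zero. Then $\beta(y)\,dy$ has only simple poles, with rational residues. Hence $G^e=R(y)S(f)$ for some $e\ge1$ and rational functions $R$ and $S$. This forces $S(c_0)=0$, and so every other component of the fiber is a horizontal line. This contradiction proves (1).
\end{proof}

In Case II the function $G$ has no zeros on the affine part of $\Gamma$, so every pole of $\eta$ is a puncture.

\begin{lemma}\label{lem:III}
In Case III, write $\C[x,y]=\C[f,z]$. The only puncture is $z=\infty$, and both $x$ and $y$ have poles there. The polynomial $f_y$ has an irreducible factor $Z$ that involves both variables and is monic in $y$. As polynomials in $f$ and $z$, both $y$ and $Z$ are monic in $z$ of positive degree.
\end{lemma}

\begin{proof}
On $\Gamma$, the functions $x$ and $y$ are nonconstant polynomials in $z$. This gives the first statement, and shows that $f$ is monic in both variables. The same reasoning applies to any coordinate that involves both variables. Hence $x$ and $y$, being coordinates of $\C[f,z]$, are monic in $z$.

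The Jacobian of $(f,z)$ is a nonzero constant, so $f_y$ is a constant multiple of $\partial x/\partial z$. Thus $f_y$ is monic in $z$ as well as in $y$. Finally, $f_y\notin\C[y]$ because $f$ is not special. Any irreducible factor of $f_y$ involving $x$ will do.
\end{proof}

\subsection{The pluricanonical form}

Let $E=\C(X_t)$ and $L=t^2$. Let $E_s\subseteq E$ be generated by the $a_{i0}$, the $b_{0j}$, and the outputs of the first $s$ cells. Let $E'_s$ be generated by the $a_{it}$, the $b_{tj}$, and the inputs of the cells after the $s$-th. If $(i,j)$ is the $s$-th cell, then $E_s/E_{s-1}$ and $E'_{s-1}/E'_s$ are both function fields of $\Gamma$, after the base change $f\mapsto c_{ij}$. The functions $(x,y)$ correspond to the output in the first extension and to the input in the second.

We say that each cell has two \emph{sides}, its input and its output. To each side we attach a nonzero relative differential of the corresponding extension. In Cases I and II we use $\eta$. In Case III we use
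\[
\dlog Z(a_{ij},b_{i-1,j+1})\ \text{ for the output,}\qquad \dlog Z(a_{i,j-1},b_{i,j-1})\ \text{ for the input,}
\]
except that the last output and the first input of row $i$ receive $da_{it}$ and $da_{i0}$. In Cases II and III we put $m=1$. As in Lemma \ref{lem:tower}, the outputs define one pluricanonical form on $X_t$ and the inputs define another. Let $\Omega$ be the product of the two.

Let $F_0$ be the field generated by the components of $\rho$, and let $F_s=F_0E_s$. Note that $F_0$ contains $E_0$ and $E'_L$. From now on $v$ is a divisorial valuation of $E$ that is trivial on $F_0$.

A logarithmic derivation is \emph{admissible} for the output of the $s$-th cell $(i,j)$ if it kills $E_{s-1}$. It is admissible for the input if it kills $E'_s$. We will use the following consequences.
\begin{itemize}
\item A derivation admissible for the output kills $c_{ij}$ and $b_{i-1,j+1}$.
\item A derivation admissible for the input kills $c_{ij}$ and $b_{i,j-1}$.
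\end{itemize}
The \emph{cost} of a side with differential $\omega$ is the minimum of $v(\omega(D))/m$ over admissible $D$. Costs are nonnegative, because each $\omega$ is a product of logarithmic differentials or the differential of a unit. In Cases II and III they are integers. Let $\kappa(v)$ be the sum of all the costs. Lemma \ref{lem:tower} gives
\begin{equation}\label{eq:cost}
\lambda_v(\Omega)\ge\tfrac12\kappa(v).
\end{equation}

Rotating the grid by a half turn reverses the order of the cells and exchanges inputs with outputs. It preserves $F_0$ and the attached differentials, so every statement below has a rotated version.

\subsection{Costs along a row}

Call a nonconstant $a\in E$ \emph{generic} if $v$ is trivial on $\C(a)$. Otherwise $v$ is centered at a point $\sigma\in\PP^1(\C)$ of the $a$-line, and we write $a\to\sigma$. Put $\hat a=a-\sigma$ if $a\to\sigma\in\C$, and $\hat a=a$ in the other cases. A pair $(a,b)$ is \emph{monomial} if the valuation of every polynomial in $\hat a,\hat b$ is the least valuation of one of its terms. A pair with exactly one generic entry is monomial.

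\begin{lemma}\label{lem:monomial}
Let $D$ be a logarithmic derivation.
\begin{enumerate}
\item If $Db=0$ and $D\hat a/\hat a$ is a unit, then $(a,b)$ is monomial.
\item In Case II, suppose that $(a,b)$ is monomial, that $D$ kills $f(a,b)$, and that $DG(a,b)/G(a,b)$ is a unit. Then $D\hat a/\hat a$ is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, there is a nonzero polynomial $R(\hat a,\hat b)$ whose terms all have the same valuation $d$, while $v(R)>d$. Choose $R$ of least degree in $\hat a$. This degree is positive, and minimality gives $v(\hat a\,\partial R/\partial\hat a)=d$. Hence $v(DR)=d<v(R)$, a contradiction.

For (2), suppose that $D\hat a/\hat a$ is small. For a polynomial $g$ in $\hat a,\hat b$, let $g_0$ be the sum of its terms of least valuation. Modulo small elements,
\[
\frac{Dg}{g}\equiv\frac{D\hat b}{\hat b}\cdot\frac{\hat b\,\partial g_0/\partial\hat b}{g_0}.
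\]
Taking $g=G$ shows that $D\hat b/\hat b$ is a unit and that $G_0$ involves $\hat b$. Then $(f-c_0)_0$, which is a multiple of $G_0$, also involves $\hat b$. Taking $g=f-c_0$ gives $Df(a,b)\ne0$, a contradiction.
\end{proof}

Applying both parts to a derivation admissible for an input gives the following rule in Case II:
\begin{equation}\label{eq:rule}
\parbox{0.8\textwidth}{if the input of $(i,j+1)$ is monomial and has cost zero, then the output of $(i,j)$ is monomial.}
\end{equation}

\begin{lemma}\label{lem:row}
In Case II, suppose that $b_{i-1,l}$ is generic for all $l$ and that $a_{ij}\to\sigma\in\C$. Then some side of a cell $(i,l)$ with $l>j$ has positive cost. If the line $x=\sigma$ is flat, this side can be chosen different from the input of $(i,j+1)$.
\end{lemma}

\begin{proof}
Since $a_{i,t-1}$ and $a_{it}$ are generic, $j\le t-2$. Suppose first that $x=\sigma$ is not flat. Let $D$ be admissible for the input $(a,b)$ of $(i,j+1)$. Then $Da$ is small, and $f_y(a,b)$ and $G(a,b)$ are units. From $Df(a,b)=0$ we see that $Db$ is small, and hence so is $DG/G$. Thus this input has positive cost.

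Now suppose that $x=\sigma$ is flat, and that all sides of the cells $(i,l)$ with $l>j$, other than the input of $(i,j+1)$, have cost zero. Take the least $l>j$ such that $a=a_{il}$ is generic or $a\to\infty$. Then $l\le t-1$. We have $a_{i,l-1}\to\sigma'\in\C$, and the line $x=\sigma'$ is flat, by hypothesis if $l=j+1$ and by the first paragraph otherwise. Hence $c_{il}\to c$ for some $c\in\C$. Write $(a,b')$ for the output of $(i,l)$ and $(a,b)$ for the input of $(i,l+1)$.

We claim that $(a,b)$ is monomial. This is clear if $a\to\infty$, so let $a$ be generic. Choose $D$ admissible for the output such that $DG(a,b')/G(a,b')$ is a unit. As $Db=0$, it suffices by Lemma \ref{lem:monomial}(1) to show that $Da$ is a unit. If $b'$ is not generic, this follows from Lemma \ref{lem:monomial}(2).

If $b'$ is generic, then the residue of $(a,b')$ is a generic point of a curve $H=0$, where $H$ is an irreducible factor of $f-c$ involving both variables. Suppose that $Da$ is small. At $(a,b')$ the element $DH$ is small and $H_y$ is a unit, so $Db'$ is small. Hence $Dg/g$ is small for every irreducible polynomial $g$ not proportional to $H$. Since $D(f-c)=0$, the element $DH/H$ is small as well. So $DG/G$ is small, contrary to the choice of $D$. This proves the claim.

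By \eqref{eq:rule}, the pair $(a,b')$ is monomial. We have $v(a)\le0$, and $f(a,b')-c$ is small. Therefore $b'\to\tau\in\C$ and $f(x,\tau)=c$. By Lemma \ref{lem:II}(2), $G(a,b')$ is a nonzero constant plus a small element. So the output of $(i,l)$ has positive cost, a contradiction.
\end{proof}

The \emph{first cell} of $v$ is the $s$-th cell, where $s$ is least such that $v$ is nontrivial on $E_s$. The restriction of $v$ to $E_s$ is centered at a closed point of $\Gamma$ over $E_{s-1}$, which we call the \emph{center} at this cell. The \emph{last cell} and its center are defined by rotation. Both cells have generic value.

\begin{lemma}\label{lem:first}
Let $(i,j)$ be the first cell, $P$ its center, and $\omega$ the differential attached to its output.
\begin{enumerate}
\item If $\omega$ is regular at $P$, the output costs at least $1$. If $m=1$ and $\omega$ vanishes at $P$, it costs at least $2$.
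\item In Case II, if $P$ is a pole of $\omega$, then row $i$ costs at least $1$. If moreover $a_{ij}\to\infty$, then the output is not monomial.
\item In Case III, if $P$ is a pole of $\omega$, then row $i$ costs at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\omega=g\,(d\pi)^m$ with $\pi$ a local parameter at $P$, and use $v(D\pi)\ge v(\pi)\ge1$.

In (2) and (3) we have $j<t$, because $a_{it}$ is generic. All the $b_{i-1,l}$ lie in $E_{s-1}$ and so are generic. Write $(a,b')$ for the output of $(i,j)$ and $(a,b)$ for the input of $(i,j+1)$.

In (2), the point $P$ is a puncture. If $a\to\sigma\in\C$, apply Lemma \ref{lem:row}. Let $a\to\infty$, and suppose that $(a,b')$ is monomial. As $f(a,b')$ is a unit, we must have $b'\to\tau\in\C$ with $f(x,\tau)$ constant. Lemma \ref{lem:II}(2) then shows that $G(a,b')$ is a unit, so $P$ is not a pole of $\dlog G$. This contradiction shows that $(a,b')$ is not monomial. Since $(a,b)$ is monomial, it has positive cost by \eqref{eq:rule}.

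In (3), suppose first that $P$ is the puncture. Let $D$ be admissible for the input of $(i,j+1)$, and evaluate all polynomials at $(a,b')$. Then $v(z)<0$, while $f$ and $Df$ are integral. So if $g\in\C[f,z]$ is monic in $z$ of degree $e$, then $Dg/g\equiv e\,Dz/z$ modulo small elements. Taking $g=y$ and using $Db'=0$, we find that $Dz/z$ is small. Taking $g=Z$, we find that the input has positive cost.

Next, take the least $l>j$ such that $a_{il}$ is integral. Then $l\le t-1$ and $c_{il}\to\infty$, so $b_{il}\to\infty$. On an admissible $D$, the differential at the input of $(i,l+1)$ takes the value $(Z_x/Z)(a_{il},b_{il})\,Da_{il}$. This is small because $Z$ is monic in $y$. Hence row $i$ costs at least $2$.

Finally, suppose that $P$ is a pole but not the puncture. Then $a$ and $b'$ are integral and $Z(a,b)$ is small. If $Z(a,b')$ were also small, then in the residue field $a$ would be algebraic over $\C(c_{ij})$, since $Z$ is monic in $z$. So would $b$, since $Z$ is monic in $y$. This is impossible, because $b$ and $c_{ij}$ are algebraically independent elements of $E_{s-1}$. Thus $Z(a,b')$ is a unit.

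Let $D$ be admissible for the input $(a,b)$. At this pair $f_y$ is small and $Z_y$ is a unit. Also $f_x$ is a unit, as a coordinate has no critical points. The relation $f_x\,Da=-f_y\,Db$ shows that $Da$ is small. Since $DZ(a,b)$ is small, so is $Db$. The same relation now gives $v(Da)\ge2$. The differential at this input takes the value $(Z_x/Z)(a,b')\,Da$, so the input costs at least $2$.
\end{proof}

We now combine the two ends of the grid.

\begin{lemma}\label{lem:total}
We have $\kappa(v)\ge2$. Moreover, with $(i,j)$ and $P$ as above:
\begin{enumerate}
\item if $P$ is a puncture, then the rows other than row $i$ cost at least $1$ in total;
\item in Cases I and II, there is a cost of at least $1$ either in a row other than row $i$, or at the input of a cell with generic value.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:first} and its rotation, the rows of the first and last cells each cost at least $1$. All the assertions follow if these rows are different.

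If $P$ is a puncture, then $b_{ij}$ is not generic, so the last cell lies in a later row. By rotation, the rows also differ if the center at the last cell is a puncture.

Suppose then that the rows agree, so that neither center is a puncture. If one center is a pole of its differential, we are in Case III and the row costs at least $2$. Otherwise the output of the first cell and the input of the last cell each cost at least $1$.
\end{proof}

\subsection{Bigness}

\begin{proof}[Proof of Proposition \ref{prop:grid}]
We apply Proposition \ref{prop:criterion} to $\Omega$ and the fields $F_s$. Its first hypothesis holds by \eqref{eq:cost} and Lemma \ref{lem:total}.

Let $(i,j)$ be the $s$-th cell, and suppose that $F_s/F_{s-1}$ is transcendental. Then neither entry of the output lies in $F_0$, so $j\le t-2$, and $F_s$ is the function field of $\Gamma$ over $F_{s-1}$. It suffices to find a closed point $P$ of $\Gamma$ over $E_{s-1}$ such that $\kappa(v)>2$ whenever $v$ has first cell $(i,j)$ and center $P$. Call such a point \emph{good}. By Lemma \ref{lem:total}(1), a puncture is good if it forces row $i$ to cost at least $2$.

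In Case III the puncture is good, by Lemma \ref{lem:first}(3). In Case II any zero of $\eta$ is good, by Lemmas \ref{lem:first}(1) and \ref{lem:total}(2). So we may assume that we are in Case I or II and that $\eta$ has no zeros. As before, write $(a,b')$ for the output of $(i,j)$ and $(a,b)$ for the input of $(i,j+1)$.

By Lemmas \ref{lem:I} and \ref{lem:II}, the function $\varphi=(dy)^m/\eta$ is nonconstant on the $x$-line over $\C(y)$. Let $Q$ be one of its poles. As $\varphi$ is regular on the affine part of $\Gamma$, either $Q$ is $x=\infty$, or $Q$ is a component of a fiber of $f$. Embed $\C(y)$ in $E_{s-1}$ by $y\mapsto b$, and let $P$ be a point of $\Gamma$ over $E_{s-1}$ whose $x$-coordinate lies over $Q$. If $v$ has center $P$, then $c_{i,j+1}$ is not generic and $v(\varphi(a,b))<0$. The cost of the input $(a,b)$ is
\begin{equation}\label{eq:next}
\min_D v(Db)-\tfrac1m\,v(\varphi(a,b))>0,
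\end{equation}
where $D$ ranges over the admissible derivations.

If some such $P$ is not a pole of $\eta$, then it is good, by \eqref{eq:next} and Lemmas \ref{lem:first}(1) and \ref{lem:total}(2). This settles Case I. In Case II we may assume that every such $P$ is a pole of $\eta$, and hence a puncture. Then $Q$ is a line $x=\sigma$ with $\sigma\in\PP^1(\C)$. If $\sigma$ is finite, the line is flat. By \eqref{eq:next} and Lemma \ref{lem:row}, row $i$ then costs at least $2$, so $P$ is good.

It remains to treat $\sigma=\infty$. Now every pole of $x$ on $\Gamma$ is a pole of $\eta$. Fix one such pole $P$, and let $v$ have center $P$. Then $v(\varphi(a,b))\le v(a)<0$. Let $D$ be admissible for the input $(a,b)$. The pair $(a,b')$ is not monomial by Lemma \ref{lem:first}(2), so $Da/a$ is small by Lemma \ref{lem:monomial}(1). There are three possibilities.

\emph{(a) $f$ is not monic in $x$.} Then $(f_y/f)(a,b)$ is a unit and $(xf_x/f)(a,b)$ is integral. From $Df(a,b)=0$ we see that $Db$ is small. The cost \eqref{eq:next} is at least $2$, so $P$ is good.

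\emph{(b) $f$ is monic in both variables.} Take the least $l>j$ such that $a_{il}$ is integral. Then $c_{il}\to\infty$, so $b_{il}\to\infty$. Let $D'$ be admissible for the output of $(i,l)$. Both $f$ and $G$ are monic in $y$. So at this output $D'f/f$ and $D'G/G$ are positive multiples of $D'b_{il}/b_{il}$, modulo small elements. The first is zero, so the second is small. This output therefore has positive cost. Together with \eqref{eq:next}, this shows that $P$ is good.

\emph{(c) $f$ is monic in $x$ but not in $y$.} There is a puncture $P'$ at which $x$ is finite. If $P'$ is not a pole of $\eta$, then it is good, by Lemmas \ref{lem:first}(1) and \ref{lem:row}. Suppose that it is a pole. The curve $\Gamma$ has genus zero, and $\eta$ has simple poles and no zeros, so $\eta$ has exactly two geometric poles. They are $P$ and $P'$. Thus $P$ is the only pole of $x$, and its order is $\deg_yf$. If $\deg_yf\ge2$, then $v(a)\le-2$ and the cost \eqref{eq:next} is at least $2$.

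If $\deg_yf=1$, then $f=p(x)y+q(x)$ with $\deg q>\deg p\ge1$. The two elements
\[
f_x(a,b')=q'(a)-\frac{p'(a)}{p(a)}\bigl(q(a)-c_{ij}\bigr)\qquad\text{and}\qquad f_x(a,b)=q'(a)+p'(a)b
\]
both have valuation $(\deg q-1)\,v(a)$. Since $Db'=0$, the product $f_x(a,b')\,Da$ equals $Dc_{ij}$, which is integral. Hence $p(a)\,Db=-f_x(a,b)\,Da$ is integral, and $Db$ is small. The cost \eqref{eq:next} is again at least $2$. In both cases $P$ is good.
\end{proof}

\end{document}
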